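\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator\ex{ex}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\hH}{\widehat H}

\title{Two problems on Ramsey-minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is Ramsey-minimal for $H$ if $G$, but no proper subgraph of $G$, has a monochromatic copy of $H$ in each of its edge colourings with $r$ colours. R\"odl and Siggers proved that a clique has $2^{\Omega(n^2)}$ Ramsey-minimal graphs on at most $n$ vertices. For two colours, Siggers extended this to odd cycles and to non-bipartite $3$-connected graphs. We determine all graphs with this property: for every $r\ge2$, they are exactly the non-bipartite graphs.

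Second, we show that the Ramsey-minimal graphs for $H$ have unbounded chromatic number if and only if $H$ contains a cycle, and that in this case at least $2^{n^{1+\varepsilon}}$ of them have at most $n$ vertices. This removes the assumption of $3$-connectivity from theorems of Burr, Ne\v set\v ril and R\"odl and of Clemens, Liebenau and Reding.
\end{abstract}
\maketitle

\section{The number of Ramsey-minimal graphs}

Fix an integer $r\ge2$. A graph $G$ is \emph{Ramsey} for a graph $H$ if a monochromatic copy of $H$ appears however the edges of $G$ are coloured with $r$ colours. It is \emph{Ramsey-minimal} for $H$ if, in addition, none of its proper subgraphs is Ramsey for $H$. We write $m_r(H,n)$ for the number of non-isomorphic Ramsey-minimal graphs for $H$ with at most $n$ vertices.

The study of these graphs goes back to Burr, Erd\H os and Lov\'asz~\cite{BEL}, who showed that a clique on at least three vertices has infinitely many of them. By the work of R\"odl and Ruci\'nski~\cite{RRu}, so does every graph containing a cycle. Burr, Ne\v set\v ril and R\"odl~\cite{BNR} gave the bound $m_2(H,n)\ge 2^{\Omega(n\log n)}$ for $3$-connected $H$. Clearly $m_r(H,n)\le 2^{O(n^2)}$, and $H$ is called \emph{highly Ramsey-infinite} if $m_r(H,n)\ge 2^{\Omega(n^2)}$. The first examples were found by R\"odl and Siggers.

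\begin{theorem}[R\"odl--Siggers~\cite{RS}]
For all $r\ge2$ and $k\ge3$, we have $m_r(K_k,n)\ge 2^{\Omega(n^2)}$.
\end{theorem}

Later, Siggers found further examples for two colours.

\begin{theorem}[Siggers~\cite{Sig}]
If $H$ is an odd cycle or a non-bipartite $3$-connected graph, then $m_2(H,n)\ge 2^{\Omega(n^2)}$.
\end{theorem}

No bipartite graph has this property. Indeed, deleting an edge from a Ramsey-minimal graph leaves a union of $r$ graphs with no copy of $H$, so
\begin{equation}\label{eq:upper}
m_r(H,n)\le 2^{O((\ex(n,H)+1)\log n)},
\end{equation}
and $\ex(n,H)=O(n^{2-1/|H|})$ for bipartite $H$ by the K\H ov\'ari--S\'os--Tur\'an theorem. These results leave the following problem.

\begin{problem}
Which graphs are highly Ramsey-infinite?
\end{problem}

We solve it for every number of colours.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and let $H$ be a graph. Then $m_r(H,n)\ge 2^{\Omega(n^2)}$ if and only if $H$ is not bipartite.
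\end{theorem}

The earlier proofs use \emph{signal senders}, which are graphs that force two given edges to receive equal, or different, colours. Assumptions on $H$ are needed because gluing senders together can create new copies of $H$. We use weaker gadgets, which restrict only the colours of a large matching, but which can be glued for every $H$.

Their construction is based on an idea of Gir\~ao and Hancock~\cite{GH}. To colour the blowup of a Ramsey graph in which the copies of $H$ are locally arranged like a tree, they pass a defect from each generation of copies to the next. We use this mechanism in the opposite direction, building generations of copies in such a way that \emph{every} colouring has to pass the defect on. As in~\cite{GH}, the defect may stay at the same vertex throughout. What grows is the length of a shortest cycle through the defect and the edge at which it started, and this turns out to be enough.

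We deduce Theorem~\ref{thm:main} from the existence of the gadgets in Section~\ref{sec:main}, and we construct them in Section~\ref{sec:gadget}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}\hfill\\
We begin with an outline. In stage 1 we choose a subgraph $A$ of $H$ whose copies cannot be created by gluing along vertices and edges. All colourings that we exhibit will avoid a monochromatic $A$. In stage 2 we turn a system of Boolean constraints into a graph, which is Ramsey for $H$ if the system is unsatisfiable. In stage 3 we apply this to minimally unsatisfiable systems with $O(m)$ variables and more than $m^2$ constraints. The first two stages are needed again in Section~\ref{sec:chrom}, so until stage 3 we assume only that $H$ contains a cycle.

We write $G[t]$ for the $t$-blowup of $G$, in which vertices become independent sets of size $t$ and edges become complete bipartite graphs. By a \emph{clique-sum} of two graphs we mean their union, provided that they share at most two vertices and these form a clique in both.

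\medskip
{\bf Stage 1: choosing the graph $A$.}

For a family $\cY$ of graphs, let $\langle\cY\rangle$ be the smallest class that contains $\cY$ and is closed under subgraphs, under clique-sums and, \emph{if $H$ is not bipartite}, under blowups. Among the subgraph-closed families of subgraphs of $H$, taken up to isomorphism, fix an inclusion-minimal $\cY$ with $H\in\langle\cY\rangle$. Some member of $\cY$ has a cycle, since clique-sums preserve forests and all three operations preserve bipartite graphs. Choose $A\in\cY$ with as many edges as possible and, subject to this, as many vertices as possible. Put
\[
a=|A|,\qquad b=a+3,\qquad \cC=\langle\cY\setminus\{A\}\rangle .
\]
The family $\cY\setminus\{A\}$ is subgraph-closed, so $A\notin\cC$ by minimality. Hence $A$ is not a clique-sum of two graphs with fewer vertices. In other words, deleting a clique on at most two vertices leaves $A$ connected. In particular, $A$ is $2$-connected.

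Call a graph \emph{tame} if every set of at most $a$ vertices induces a member of $\cC$ or a copy of $A$. Members of $\cY$ are tame, and so are subgraphs of tame graphs. Moreover,
\begin{equation}\label{eq:sum}
\parbox{0.85\textwidth}{a clique-sum of two tame graphs is tame, and each of its copies of $A$ lies in one of the two.}
\end{equation}
Indeed, a set of at most $a$ vertices which lies in neither graph induces a clique-sum of two graphs on fewer than $a$ vertices, and these belong to $\cC$.

\begin{lemma}\label{lem:hat}
Let $h=1$ if $H$ is bipartite and $h=|H|$ otherwise. There is a tame graph $\hH$ with $H\subseteq\hH[h]$ which has
\begin{enumerate}[(i)]
\item a non-empty matching $M$ containing an edge of every copy of $A$;
\item an independent set $I$ containing exactly one vertex of every copy of $A$;
\item a partition of the edges meeting $I$ into two classes, each containing an edge of every copy of $A$.
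\end{enumerate}
\end{lemma}

\begin{proof}
If $a=3$, then $A=K_3$ and all members of $\cY$ have at most three edges. Our operations preserve $3$-colourability, so $\chi(H)=3$ and we take $\hH=K_3$.

Suppose $a\ge4$. Consider the graphs with a tree-decomposition in which every bag induces a member of $\cY$ and adjacent bags meet in cliques on at most two vertices. They are closed under clique-sums, because every clique lies in a bag. Therefore every member of $\langle\cY\rangle$ is a subgraph of one of them if $H$ is bipartite, and has a homomorphism to one of them otherwise. This gives $\hH$. By~\eqref{eq:sum} and the choice of $A$, the graph $\hH$ is tame and each copy of $A$ in it is a bag. There is such a bag, as otherwise $\hH$, and hence $H$ and $A$, would lie in $\cC$.

Root the decomposition and treat the copies of $A$ in order of depth. Let $S$ be the intersection of the current copy with its parent bag, or $S=\emptyset$ at the root. Then $A-S$ is connected and has at least two vertices, none of which lies in an earlier copy. Add an edge of $A-S$ to $M$. If $S$ contains no vertex of $I$, add a vertex of $A-S$ to $I$; it has no neighbour among the vertices chosen so far. Finally, the vertex of $I$ in the current copy has degree at least two there, and at most one of these edges lies in an earlier copy. We can thus assign the others so that both classes in (iii) occur. Any edges left unassigned at the end are assigned arbitrarily.
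\end{proof}

A \emph{cycle} of length $j\ge2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_j$ and distinct edges $e_1,\dots,e_j$ with $v_i,v_{i+1}\in e_i$, indices being taken modulo $j$. The \emph{girth} is the least length of a cycle. We need a standard form of a theorem of Erd\H os and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:tuples}
For all $k,g\ge2$ and $\varepsilon>0$ there are $N$ and a set of $k$-tuples with distinct entries from $[N]$ which forms a hypergraph of girth greater than $g$ and meets $U_1\times\dots\times U_k$ whenever $U_1,\dots,U_k\subseteq[N]$ all have size at least $\varepsilon N$.
\end{lemma}

\begin{proof}
Select each tuple independently with probability $N^{1-k+1/(2g)}$. The expected number of cycles of length at most $g$ is $O(N^{1/2})$. By Chernoff's inequality, with high probability each of the at most $2^{kN}$ products contains more than $N$ selected tuples. Delete one tuple from each short cycle.
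\end{proof}

We always take $g=b^2$. We will also use the following remark. Suppose that one hypergraph is mapped to another so that each edge is mapped injectively into an edge, and distinct edges with a common vertex go to distinct edges. Then the girth of the first is at least that of the second, since a cycle is mapped to a closed non-backtracking walk in the incidence graph. For example, cutting each tuple into blocks does not reduce the girth.

Given a hypergraph of girth greater than $b^2$, take disjoint graphs $Q_i$ for its vertices. For each edge $\tau$ take a graph $T_\tau$ which meets each $Q_i$ with $i\in\tau$ in a common vertex or a common edge, and whose other vertices are new. We call the union a \emph{sparse gluing} of the \emph{parts} $Q_i$ and $T_\tau$. Any $b^2$ edges of the hypergraph are free of cycles. Consequently,
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{every subgraph on at most $b$ vertices lies in a union of parts built by adding one part at a time, each meeting the previous union in nothing or in one of the prescribed vertices or edges.}
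\end{equation}
By~\eqref{eq:sum}, a sparse gluing of tame graphs is tame, and each of its copies of $A$ lies in one part.

\medskip
{\bf Stage 2: from constraints to graphs.}

Our colours are $0,\dots,r-1$, and our variables take values in $\{0,1\}$. A \emph{label} is a colour or a literal, that is, $x$ or $\bar x=1-x$ for a variable $x$. An assignment to the variables turns an edge-labelled graph into an edge-coloured one.

A \emph{constraint} is a triple $(\ell_1,\ell_2,\ell_3)$ in which $\ell_1$ is a literal, each of $\ell_2,\ell_3$ is a literal, $0$ or $1$, and no variable occurs twice. It is \emph{satisfied} if the three values are not all equal. The variable of $\ell_1$ and its two literals are called \emph{left}, and the other variables and their literals are called \emph{right}. The colours count as both left and right labels.

\begin{lemma}\label{lem:gadget}
For every constraint there is a tame labelled graph $\Gamma$, called its \emph{gadget}, with a partition $V(\Gamma)=L\cup R$ into a left and a right side, and with a matching of \emph{signal} edges. The signals are divided into groups $S(x,\ell)$, where $x$ is a variable of the constraint and $\ell\in\{x,1\}$. Those in $S(x,\ell)$ have label $\ell$ and lie on the side of $x$. Moreover, the following hold.
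\begin{enumerate}[(a)]
\item Edges inside $L$ have left labels and edges inside $R$ have right labels.
\item Every copy of $A$ meets each side in a connected or empty subgraph, and is not monochromatic under any satisfying assignment.
\item Suppose that an $r$-colouring of $\Gamma$ has no monochromatic $\hH$ and gives each group $S(x,\ell)$ a single colour $c(x,\ell)$. Set $x=1$ if $c(x,x)=c(x,1)$ and $x=0$ otherwise. Then the constraint is satisfied.
\end{enumerate}
\end{lemma}

Let $\Phi$ be a set of constraints, partitioned into a bounded number of classes. The constraints in a class differ only in the names of their variables, so they have the same gadget. In an \emph{ordinary} class no two constraints share a variable. If $H$ is not bipartite, we also allow one \emph{dense} class. This consists of constraints $(\alpha,\beta,1)$, where $\alpha$ and $\beta$ come from two given disjoint sets of variables.

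We now define a labelled graph $G(\Phi)$. As in the sparsification argument of Feder and Vardi~\cite{FV}, each variable is represented many times. Apply Lemma~\ref{lem:tuples} with $\varepsilon=1/r$ and tuples consisting of one block per class, where the block of a class has one entry for each signal of its gadget. Take pairwise disjoint edges $e(x,\ell,i)$ with label $\ell$, for all variables $x$, all $\ell\in\{x,1\}$ and all $i\in[N]$. Orient these edges and all signals arbitrarily; identifications will respect the orientations.
\begin{itemize}
\item For each tuple and each constraint $C$ in an ordinary class, add a copy of the gadget. A signal in $S(x,\ell)$ whose entry is $i$ is identified with $e(x,\ell,i)$, and all other vertices are new. The non-signal edges of these copies are the \emph{own edges} of $C$.
\item For each tuple, and with $\Gamma$ the gadget of the dense class, attach in the same way one copy of $\Gamma[L]$ for each $\alpha$ and one copy of $\Gamma[R]$ for each $\beta$. For each constraint $C=(\alpha,\beta,1)$ of this class and each tuple, add the edges which complete the two corresponding copies to a copy of $\Gamma$. These are the \emph{own edges} of $C$.
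\end{itemize}
Note that the number of vertices of $G(\Phi)$ is linear in the number of variables, however large the dense class is.

\begin{claim}\label{claim:formula}
There is $t$, depending only on $H$, $r$ and the list of gadgets, and equal to $1$ if $H$ is bipartite, such that the following hold.
\begin{enumerate}[(i)]
\item If $\Phi$ is unsatisfiable, then every $r$-colouring of $G(\Phi)[t]$ has a monochromatic $H$ inside the blowup of one gadget.
\item If $\Phi\setminus\{C\}$ is satisfiable, then deleting the blowups of the own edges of $C$ from $G(\Phi)[t]$ leaves a graph which has an $r$-colouring with no monochromatic $A$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Suppose that a large blowup of a graph of maximum degree $\Delta$ is $r$-coloured. Split the graph into $\Delta+1$ matchings and apply the bipartite Ramsey theorem to each in turn. This shrinks the vertex classes to any prescribed size so that the blowup of every edge is monochromatic, and the initial size needed does not depend on the order of the graph. We call this \emph{cleaning}.

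Without the own edges of the dense class, $G(\Phi)$ has bounded degree, and we first clean this graph. Let $c(x,\ell)$ be a most frequent colour among the edges $e(x,\ell,i)$, and define an assignment as in Lemma~\ref{lem:gadget}(c). It violates some constraint $C$. If $C$ is in the dense class, clean its boundedly many own edges as well. We choose $t$ so that classes of size $h$ remain; for bipartite $H$ we have $h=1$ and there is nothing to clean.

By Lemma~\ref{lem:tuples}, in one of the gadgets of $C$ every signal of each group $S(x,\ell)$ has colour $c(x,\ell)$. By Lemma~\ref{lem:gadget}(c), this gadget contains a monochromatic $\hH$. Its blowup contains a monochromatic $\hH[h]$, and hence a monochromatic $H$.

(ii) Colour according to an assignment satisfying $\Phi\setminus\{C\}$, and consider a copy of $A$ that avoids the deleted edges.

If $H$ is bipartite, then $G(\Phi)$ is a sparse gluing of its gadgets and the edges $e(x,\ell,i)$. To see this, apply the remark on girth to the map $(x,\ell,i)\mapsto i$, recalling that constraints with a common variable lie in different classes. So our copy lies in one gadget. This is not a gadget of $C$, and we are done by Lemma~\ref{lem:gadget}(b).

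Now suppose that $H$ is not bipartite. Let $G_0$ be the sparse gluing formed from edges $e(1),\dots,e(N)$ and one unlabelled gadget for each block of each tuple. Forgetting the variables gives a homomorphism $G(\Phi)[t]\to G(\Phi)\to G_0$. Since $\cC$ is closed under blowups and $A\notin\cC$, the image of our copy does not induce a member of $\cC$. Thus our copy is mapped isomorphically onto a copy of $A$ in one gadget of $G_0$, and we may regard it as a copy in $G(\Phi)$.

If this gadget belongs to an ordinary class, then its preimage in $G(\Phi)$ consists of disjoint gadgets and isolated edges, and we finish as before. If it belongs to the dense class, then the preimage of each side consists of disjoint copies of that side and of edges which are isolated in the whole preimage. By the connectivity in Lemma~\ref{lem:gadget}(b), our copy meets at most one copy of each side. If it meets both, then it lies in a gadget of a satisfied constraint. If it meets only one, then its colours depend on just one of $\alpha$ and $\beta$, and either value of this variable extends to a satisfying assignment. In both cases it is not monochromatic.
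\end{proof}

{\bf Stage 3: counting.}

By~\eqref{eq:upper} we may assume that $H$ is not bipartite. The following system is modelled on Toft's dense $4$-critical graphs~\cite{Toft}. Take variables $\alpha_i,\beta_i,\gamma_i$ for $i\in[m]$ and $p_i,q_i$ for $i\in[m-1]$, and read $p_0=q_0=0$ and $p_m=q_m=1$ as constants. For each $i\in[m]$ impose
\[
(\alpha_i,p_{i-1},\bar p_i),\qquad (\beta_i,q_{i-1},\bar q_i),\qquad (\gamma_i,q_{i-1},\bar q_i).
\]
These constraints fall into a bounded number of ordinary classes. Given $J\subseteq[m]^2$, form $\Phi_J$ by adding the dense class of constraints
\[
C_{ij}=(\alpha_i,\beta_j,1)\ \text{ for }(i,j)\in J,\qquad
C_{ij}=(\alpha_i,\gamma_j,1)\ \text{ for }(i,j)\in[m]^2\setminus J .
\]

In any assignment there are $i$ and $j$ with $p_{i-1}=q_{j-1}=0$ and $p_i=q_j=1$. If the ordinary constraints hold, then $\alpha_i=\beta_j=\gamma_j=1$, so $C_{ij}$ fails. Thus $\Phi_J$ is unsatisfiable. On the other hand, $\Phi_J\setminus\{C_{ij}\}$ is satisfied by giving the value $1$ to $\alpha_i,\beta_j,\gamma_j$, to all $p_k$ with $k\ge i$ and to all $q_k$ with $k\ge j$, and the value $0$ to all other variables.

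By Claim~\ref{claim:formula}, the graph $G(\Phi_J)[t]$ has a subgraph $G_J$ which is Ramsey-minimal for $H$, and $G_J$ meets the blowup of the own edges of every $C_{ij}$. All the graphs $G(\Phi_J)[t]$ have the same vertex set, of size $v=O(m)$, and $J$ can be read off from the edge set of $G_J$. Hence $m_r(H,v)\ge 2^{m^2}/v!$, which proves the theorem.\qed

\subsection{Proof of Lemma~\ref{lem:gadget}}\label{sec:gadget}\hfill\\
We use the girth Ramsey theorem of Reiher and R\"odl. A family of graphs is a \emph{forest of copies} if it can be ordered so that each member meets the union of the earlier ones in at most one vertex, or in exactly two vertices which form an edge of both.

\begin{theorem}[Reiher--R\"odl, Theorem 1.7 in~\cite{RR}]\label{thm:RR}
For every graph $F$ and all $s,k\in\mathbb N$ there are a graph $G$ and a family $\mathcal F$ of induced copies of $F$ in $G$ such that
\begin{enumerate}
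\item every $s$-colouring of $E(G)$ makes some member of $\mathcal F$ monochromatic;
\item every set of at most $k$ members of $\mathcal F$ is contained in a subfamily of $\mathcal F$ which is a forest of copies.
\end{enumerate}
\end{theorem}

The plan is to take a labelled graph consisting of many copies of $\hH$, and to use Theorem~\ref{thm:RR} to find a copy of it in which colours depend only on labels. The difficulty is that the signals must remain a matching. Two copies which are glued along an edge must therefore also share the signals at its ends, and gluing along such a path could create a new copy of $A$. Step 1 avoids this by pushing any defect away from the signals. Step 2 carries out the gluing, and step 3 assembles the gadget.

\medskip
{\bf Step 1: pushing a defect.}

A \emph{palette} is one of the sets of labels $\{0,1,\dots,r-1\}$ and $\{x,\bar x,2,\dots,r-1\}$. Two different labels from one palette have different values under every assignment. Given an $r$-colouring and a bijection $f$ from a palette to the colours, we call an edge with label $\ell$ \emph{wrong} if its colour is not $f(\ell)$.

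\begin{claim}\label{claim:push}
Let $\cP$ be a palette, $\ell\in\cP$ and $0\le d\le b-1$. There is a tame graph $P_d$ with labels from $\cP$, a matching of signals labelled $\ell$, and a set of \emph{output} edges, such that
\begin{enumerate}[(i)]
\item every copy of $A$ carries two different labels;
\item no cycle of length at most $d+1$ contains both a signal and an output, and if $d\ge1$ then no signal is an output;
\item for every bijection $f$ and every $r$-colouring with no monochromatic $\hH$, if all signals are wrong then some output is wrong.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P_0$ be a single edge, which is both a signal and an output. Suppose that $P_d$ has been built, and let $O$ be its set of outputs. Apply Lemma~\ref{lem:tuples} with $\varepsilon=1/(r|O|)$ and tuples containing a block of length $|M|$ for each pair $(o,\ell')$, where $o\in O$ and $\ell'\in\cP$ is not the label of $o$. Take $N$ disjoint copies of $P_d$. For each block, belonging to $(o,\ell')$ say, add a copy of $\hH$ in which the edges of $M$ are identified with the edges $o$ in the copies named by the block. Give its remaining edges the label $\ell'$. This sparse gluing is $P_{d+1}$. Its signals are those of the $N$ copies, and its outputs are the new edges.

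Property (i) holds because each copy of $A$ in $\hH$ has edges both in and outside $M$.

For (ii), suppose that a cycle of length at most $d+2$ contains a new edge and a signal $s$. Then $d\ge1$. Let $Q$ be the copy of $P_d$ containing $s$. By~\eqref{eq:local}, each excursion of the cycle from $Q$ joins the two ends of an output of $Q$, and it has length at least two. Replace every excursion by this output. As $s$ is not an output of $Q$, at least three vertices remain. We obtain a cycle of length at most $d+1$ in $Q$ through $s$ and an output, a contradiction.

For (iii), suppose that all signals are wrong. Then every copy of $P_d$ has a wrong output, and in at least $\varepsilon N$ copies the same output $o$ has the same wrong colour $c$. The label $\ell'=f^{-1}(c)$ is not that of $o$, and some block belonging to $(o,\ell')$ names only these copies. In the corresponding copy of $\hH$ the edges of $M$ have colour $c$, so some other edge does not. This edge is a wrong output of $P_{d+1}$.
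\end{proof}

{\bf Step 2: making colours uniform.}

Fix the constraint, together with a finite set of \emph{kinds}, each of which is left or right. Some kinds are arranged in disjoint pairs $\{\kappa,\kappa^*\}$. Each pair is assigned to a group $(x,\ell)$, and both of its kinds are on the side of $x$. A \emph{scheme} is a tame labelled graph in which every vertex has a kind, with two disjoint sets of edges, the \emph{signals} and the \emph{free} edges, such that
\begin{enumerate}[(S1)]
\item properties (a) and (b) of Lemma~\ref{lem:gadget} hold, the sides being given by the kinds;
\item the signals form a matching covering exactly the vertices of paired kinds, each signal joins the two kinds of a pair and has the label of their group, and no free edge joins the two kinds of a pair;
\item no cycle of length at most $b$ contains both a signal and a free edge.
\end{enumerate}
A \emph{joint} of a scheme is either empty, or consists of a vertex or a free edge together with all signals meeting it. A non-empty joint is a path with at most three edges, along which signals and free edges alternate. By (S3) it is induced.

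\begin{claim}\label{claim:glue}
If two schemes meet exactly in a common joint $Z$, then their union $G$ is a scheme.
\end{claim}

\begin{proof}
Properties (a) and (S2) are clear. Call a path a \emph{detour} if its interior avoids $Z$ and its ends are vertices of $Z$ at distance $\delta\ge2$ in $Z$. A detour lies in one of the two schemes, where together with a subpath of $Z$ it forms a cycle containing a signal and a free edge. Its length is therefore greater than $b-\delta$, which is at least $a$.

Let $X$ be a set of at most $a$ vertices which lies in neither scheme, and let $D$ be a component of $G[X\setminus V(Z)]$. Since $X$ is too small to contain a detour, the neighbours of $D$ in $X$ form a clique of $Z$. So $G[X]$ is a clique-sum of two smaller induced subgraphs, and $G[X]\in\cC$ by induction on $|X|$. Hence $G$ is tame and has no new copy of $A$, which gives (b).

Finally, take a cycle of length at most $b$ which lies in neither scheme, and cut it into segments at the vertices of $Z$. Suppose that a segment is a detour whose ends are at distance $\delta$. The rest of the cycle either contains another detour or consists of at least $\delta$ segments. In both cases it has length at least $\delta$, so the cycle is longer than $b$, which is false. Thus all segments join adjacent vertices of $Z$. As $Z$ is a path, there are exactly two segments, one in each scheme, and they join the ends of an edge $e$ of $Z$. Each forms a cycle of length at most $b$ with $e$. By (S3), neither contains a free edge if $e$ is a signal, and neither contains a signal if $e$ is free.
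\end{proof}

The \emph{type} of a free edge consists of its label and the unordered pair of kinds of its ends. We deal with one type at a time, as in the partite construction of Ne\v set\v ril and R\"odl~\cite{NR}. Copies of schemes are understood to preserve all the structure.

\begin{claim}\label{claim:ramsey}
For every scheme $F$ there is a scheme $G$ such that every $r$-colouring of $G$ contains a copy of $F$ in which free edges of the same type have the same colour.
\end{claim}

\begin{proof}
By iteration, it is enough to handle one type $(\ell,\{\kappa,\kappa'\})$ occurring in $F$. Let $W$ be the set of vertices of kind $\kappa$ or $\kappa'$, and let $F_0$ be the graph on $W$ formed by the free edges of this type. By (S2), no signal has both ends in $W$.

In each construction below we start from a set of vertices of kinds $\kappa$ and $\kappa'$, and we attach one pendant signal to each of them whose kind is paired. To \emph{extend} a copy of $F_0$ on these vertices is to complete it to a copy of $F$, using these signals and otherwise new vertices. Properties (a) and (S2) will be evident. Tameness, (b) and (S3) concern only subgraphs on at most $b$ vertices, so it will suffice to show that every such subgraph lies in a scheme.

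Suppose first that $\kappa=\kappa'$. Apply Theorem~\ref{thm:RR} to $F_0$ with $s=r$ and $k=b^2$. Extend every member of $\mathcal F$, and let $G$ be the union of the extensions. Two members share at most a vertex or an edge, so two extensions meet in a joint and $G$ is well defined. A subgraph on at most $b$ vertices is covered by at most $b^2$ extensions, and hence by the extensions of a forest of copies. Their union is a scheme by Claim~\ref{claim:glue}. So $G$ is a scheme, and it has the required Ramsey property.

Now suppose that $\kappa\ne\kappa'$. Apply Lemma~\ref{lem:tuples} with $\varepsilon=1/2$ and tuples indexed by $W$. On the vertex set $[N]\times\{\kappa,\kappa'\}$, place a copy of $F_0$ for each tuple $\tau$ by sending $w$ to the pair formed by $\tau_w$ and the kind of $w$, and extend it. The result $F^+$ is a sparse gluing, and it is a scheme by~\eqref{eq:local} and Claim~\ref{claim:glue}. In any linear order of these $2N$ vertices, at least $N/2$ vertices of one kind precede at least $N/2$ vertices of the other. Therefore
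\begin{equation}\label{eq:order}
\parbox{0.85\textwidth}{in some copy of $F$ in $F^+$, all vertices of one of the kinds $\kappa,\kappa'$ precede all vertices of the other.}
\end{equation}

Let $F_0^+$ be the bipartite graph on these $2N$ vertices formed by the free edges of our type. Apply Theorem~\ref{thm:RR} to $F_0^+$ with $s=r^2$ and $k=b^2$, obtaining a family $\mathcal F$ on a vertex set $V$, and fix an isomorphism from $F_0^+$ to each member. Each member has two disjoint lifts to $V\times\{\kappa,\kappa'\}$, one preserving the kinds and one exchanging them. Extend the first lift to a copy of $F^+$, and add only the pendant signals to the second. The second is then also a scheme: its signals lie in no cycle, and $F_0^+$ is tame and, having a single label, contains no copy of $A$. Let $G$ be the union of all these schemes. The lifts of a forest of copies again form a forest of copies, so $G$ is a scheme as before.

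Given an $r$-colouring of $G$, order $V$ arbitrarily. Colour each edge $uv$ of a member of $\mathcal F$, where $u<v$, with the ordered pair of the colours of $(u,\kappa)(v,\kappa')$ and $(u,\kappa')(v,\kappa)$. Some member is monochromatic. In its first lift, the colour of an edge depends only on the kind of its earlier end, and~\eqref{eq:order} gives the required copy of $F$.
\end{proof}

{\bf Step 3: assembling the gadget.}

For each variable $x$ of the constraint and each $\ell\in\{x,1\}$, let $P(x,\ell)$ be the graph $P_{b-1}$ from Claim~\ref{claim:push} for the label $\ell$ and the palette containing it. Declare its outputs to be free. Give each of its vertices a kind of its own, on the side of $x$. Pair the two kinds on each signal, and assign the pair to the group $(x,\ell)$. Introduce two more unpaired kinds, a left kind $\lambda$ and a right kind $\rho$.

Let $F$ be the disjoint union of the graphs $P(x,\ell)$ and the following copies of $\hH$, which we call \emph{tests}. All edges of a test are free, and each of its vertices of a paired kind receives a pendant signal.
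\begin{enumerate}
\item Let $\kappa,\kappa'$ be kinds, possibly equal, which do not form a pair. Let $\ell\ne\ell'$ lie in a palette all of whose labels are on the side of $\kappa$. For each such choice, take a test in which $I$ has kind $\kappa'$, all other vertices have kind $\kappa$, the edges meeting $I$ have label $\ell$, and all other edges have label $\ell'$.
\item Take one test in which $I$ has kind $\lambda$ and all other vertices have kind $\rho$. The two classes of edges from Lemma~\ref{lem:hat}(iii) have labels $\ell_1$ and $\ell_2$, and all other edges have label $\ell_3$.
\end{enumerate}
A copy of $A$ in a test consists of one vertex of $I$ and a connected graph with at least one edge. It thus has connected or empty intersection with each side, and it carries all labels of the test. Together with Claim~\ref{claim:push}, this shows that $F$ is a scheme. Let $\Gamma$ be the scheme given by Claim~\ref{claim:ramsey}, with its signals grouped according to their kinds. It remains to verify (c).

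Take a colouring as in (c), and a copy of $F$ in which the free edges of type $(\ell,\{\kappa,\kappa'\})$ all have the same colour $f_{\kappa\kappa'}(\ell)$. No test is monochromatic. The tests in (1) with $\kappa=\kappa'$ show that $f_{\kappa\kappa}$ is a bijection from each palette on the side of $\kappa$ to the $r$ colours. The other tests in (1) show that $f_{\kappa\kappa'}(\ell)\ne f_{\kappa\kappa}(\ell')$ for all $\ell'\ne\ell$ in such a palette, and therefore
\[
f_{\kappa\kappa'}(\ell)=f_{\kappa\kappa}(\ell)
\]
whenever $\ell$ is on the side of $\kappa$ and $\kappa,\kappa'$ do not form a pair. If $\ell$ is also on the side of $\kappa'$, then by symmetry $f_{\kappa\kappa}(\ell)=f_{\kappa'\kappa'}(\ell)$. Comparing each kind with $\lambda$ or $\rho$, and $\lambda$ with $\rho$, we see that all free edges with label $\ell$ have one colour $f(\ell)$, and that $f$ is a bijection on each palette.

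In particular, no output of $P(x,\ell)$ is wrong. By Claim~\ref{claim:push}(iii), some signal of $P(x,\ell)$ is not wrong, so $c(x,\ell)=f(\ell)$. Since $\{f(x),f(\bar x)\}=\{f(0),f(1)\}$, the assignment in (c) gives each $\ell_i$ a value $z_i\in\{0,1\}$ with $f(\ell_i)=f(z_i)$. The test in (2) is not monochromatic, so $z_1,z_2,z_3$ are not all equal.\qed

\section{Ramsey-minimal graphs of large chromatic number}\label{sec:chrom}

Besides counting Ramsey-minimal graphs, one can ask how complicated a single one may be. If $H$ is a forest, then every graph with no copy of $H$ is $|H|$-degenerate. The Ramsey-minimal graphs for $H$ therefore have bounded chromatic number, and $m_r(H,n)\le 2^{O(n\log n)}$ by~\eqref{eq:upper}. In the other direction, senders give the following result, due to Burr, Ne\v set\v ril and R\"odl for $r=2$ and to Clemens, Liebenau and Reding for $r\ge3$.

\begin{theorem}[\cite{BNR,CLR}]
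If $H$ is $3$-connected or a triangle, then there are Ramsey-minimal graphs for $H$ of arbitrarily large chromatic number.
\end{theorem}

We show that forests are the only exceptions, both for the chromatic number and for growth faster than $2^{O(n\log n)}$.

\begin{theorem}\label{thm:cycle}
Let $r\ge2$ and let $H$ be a graph containing a cycle. Then there are Ramsey-minimal graphs for $H$ of arbitrarily large chromatic number. Moreover, $m_r(H,n)\ge 2^{n^{1+1/|H|}}$ for all sufficiently large $n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cycle}}\hfill\\
We keep the notation of Section~\ref{sec:main}. The idea is to take a long chain of constraints, each of which is needed for the Ramsey property, and to map its graph at random to a much smaller vertex set without creating short cycles.

Let $n$ be large and $m=\lceil n^{1+1/a}\rceil$. With the constants $p_0=0$ and $p_m=1$, let $\Phi$ consist of the constraints $C_i=(p_{i-1},\bar p_i,0)$ for $i\in[m]$, with the entries of $C_1$ reordered so that its literal comes first. The constraint $C_i$ fails exactly when $p_{i-1}=0$ and $p_i=1$. So $\Phi$ is unsatisfiable, while every $\Phi\setminus\{C_i\}$ is satisfiable. Four ordinary classes suffice, and $G=G(\Phi)[t]$ has $O(m)$ vertices and bounded degree.

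Let $V_i$ be the set of vertices in the blowups of the gadgets of $C_i$. These sets have bounded size, and those with even $i$ are pairwise disjoint. Call two vertices \emph{close} if they lie in a common $V_i$ or are at distance at most $a$ in $G$. Each vertex is close to boundedly many others.

Choose a map $\pi\colon V(G)\to[n]$ uniformly at random. Let $1\le k\le a$, and let $u_1,v_1,\dots,u_k,v_k$ be distinct vertices such that $v_j$ is close to $u_{j+1}$ for all $j$, indices being taken modulo $k$. For each such sequence we have the \emph{bad event} that $\pi(u_j)=\pi(v_j)$ for all $j$. It has probability $n^{-k}$, and a given vertex lies in $O(m^{k-1})$ such sequences. The probabilities of the bad events involving a given vertex thus sum to $O(n^{-1/a})$. Call $\pi$ \emph{good} if no bad event occurs. The Lov\'asz local lemma (see~\cite{AS}), with weight $2\Pr(E)$ on each bad event $E$, gives
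\begin{equation}\label{eq:good}
\Pr(\pi\text{ is good})\ge\prod_E\bigl(1-2\Pr(E)\bigr)\ge e^{-o(m)}.
\end{equation}

\begin{claim}\label{claim:good}
If $\pi$ is good, then $\pi(G)$ has a subgraph $G_\pi$ which is Ramsey-minimal for $H$ and which, for every $i$, contains the image of an edge inside $V_i$.
\end{claim}

\begin{proof}
As the bad events with $k\le2$ do not occur, $\pi$ creates no loops, is injective on edges, and is injective on each $V_i$. A colouring of $\pi(G)$ pulls back to $G$, where by Claim~\ref{claim:formula}(i) there is a monochromatic $H$ inside some $V_i$. So $\pi(G)$ is Ramsey for $H$. Let $G_\pi$ be any Ramsey-minimal subgraph of it.

Every cycle of length at most $a$ in $\pi(G)$ is the image of a cycle of $G$. Otherwise, the places at which the preimages of consecutive edges fail to meet would give a bad event. Since $A$ is $2$-connected, any two adjacent edges of a copy of $A$ lie on such a cycle. Hence every copy of $A$ in $\pi(G)$ is the image of a copy of $A$ in $G$. By Claim~\ref{claim:formula}(ii), deleting from $\pi(G)$ the images of the edges inside $V_i$ therefore leaves a graph which is not Ramsey for $A$, and so not for $H$.
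\end{proof}

Fix a positive integer $q$ and a vertex colouring of $[n]$ with $q$ colours. For even $i$, the events that $\pi(V_i)$ is monochromatic are independent, and each has probability at least $q^{-|V_i|}$. The probability that none of them occurs for at least one of the $q^n$ vertex colourings is at most $q^ne^{-\Omega(m)}=e^{-\Omega(m)}$. By~\eqref{eq:good}, for large $n$ there is a good $\pi$ such that every such colouring makes some $\pi(V_i)$ monochromatic. Then $\chi(G_\pi)>q$ by Claim~\ref{claim:good}.

For the count, fix a graph on $[n]$ with at most $e(G)=O(m)$ edges. The probability that it contains the image of an edge inside $V_i$ is $O(m/n^2)=O(n^{-2/3})$, as $a\ge3$. By independence, this happens for all even $i$ with probability at most $n^{-m/4}$. By~\eqref{eq:good} and Claim~\ref{claim:good}, the graphs $G_\pi$ have at least $e^{-o(m)}n^{m/4}$ different edge sets. Since $a\le|H|$, we conclude that
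\[
m_r(H,n)\ge \frac{e^{-o(m)}n^{m/4}}{n!}\ge 2^m\ge 2^{n^{1+1/|H|}}
\]
for all sufficiently large $n$.\qed

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:cycle} and the bound~\eqref{eq:upper} divide all graphs into three classes. The quantity $\log m_r(H,n)$ is $O(n\log n)$ for forests, lies between $n^{1+\varepsilon}$ and $n^{2-\varepsilon}$ for bipartite graphs containing a cycle, where $\varepsilon=\varepsilon(H)>0$, and is $\Theta(n^2)$ for all other graphs. We have not determined the exponent in the middle class, and we do not know whether~\eqref{eq:upper} is close to the truth there.

\begin{problem}
Let $H$ be a bipartite graph containing a cycle. Is $\log m_r(H,n)=n^{o(1)}\ex(n,H)$?
\end{problem}

Siggers~\cite{Sig} also treats pairs of $3$-connected graphs, with a different graph forbidden in each colour. Our tests use the symmetry between the colours, so they do not apply directly to that setting. We expect the same answer.

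\begin{conjecture}
Let $H_1$ and $H_2$ be graphs containing cycles, at least one of which is not bipartite. Then the pair $(H_1,H_2)$ has $2^{\Omega(n^2)}$ Ramsey-minimal graphs on at most $n$ vertices.
\end{conjecture}

\end{document}
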